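\documentclass[11pt,leqno,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dom}{\unrhd}
\newcommand{\lessdom}{\unlhd}
\newcommand{\notlessdom}{\ntrianglelefteq}
\newcommand{\sts}{\mathsf{s}}
\newcommand{\stt}{\mathsf{t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title[Fundamental theorems for Young permutation modules]{The integral
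fundamental theorems of invariant theory for Young permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We determine, for every partition $\lambda$ and every commutative ring,
whether the annihilator of the Young permutation module $M^\lambda$ is a
cell ideal for the alternating Murphy basis, and whether $M^\lambda$ has
the double centraliser property. One explicit product of cyclotomic
polynomials decides both questions, for symmetric groups and for their
Hecke algebras. The case of hook partitions is the second fundamental
theorem for partition algebras. We also obtain a small set of generators
for the ideal appearing in that theorem.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
Let $\bV$ be a free module of rank $n$ over a commutative ring $\Bbbk$,
and let the symmetric group $W_n$ permute a basis of $\bV$. The resulting
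action on $\bV^{\otimes r}$ commutes with an action of the partition
algebra. Bowman, Doty and Martin established both fundamental theorems of
invariant theory in this setting. The first \cite{BDM1} says that
$\Bbbk W_n$ maps onto the centraliser of the partition algebra. The
second \cite[Theorem 7.4]{BDM2} says that the kernel is a cell ideal for
the alternating Murphy basis. For $r<n$ this kernel is the annihilator of
the Young permutation module $M^{(n-r,1^r)}$.

Both statements make sense for any Young permutation module $M^\lambda$,
and for the Hecke algebra with any invertible parameter $q\in\Bbbk$. Doty
and Nyman \cite{DN}, building on H\"arterich \cite{Har}, proved that the
annihilator of $M^\lambda$ is a cell ideal in the semisimple case and
over integral Laurent polynomials. They also showed that this can fail in
characteristic $2$; see also \cite{RSS}. The most general earlier result
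known to us is due to Donkin \cite{Don}. He proved both theorems for
direct sums of modules $M^\lambda$ such that the coarsenings of the
partitions involved form an upward closed set in the dominance order.
This condition is sufficient, but a single partition satisfies it only if
it is a hook.

Our main result, Theorem \ref{thm:main}, gives necessary and sufficient
conditions for all $\lambda$, $\Bbbk$ and $q$. Let $\psi_e$ be the $e$th
cyclotomic polynomial, and let $f_\lambda$ be obtained from the product
$\psi_2\psi_3\cdots\psi_{\lambda_2}$ by omitting $\psi_e$ whenever
\[
 e\in\{2,\lambda_2\},\qquad e>\lambda_3\qquad\text{and}\qquad
 e\mid\lambda_1-\lambda_2+1 .
\]
We prove that \emph{the annihilator of $M^\lambda$ is a cell ideal if and
only if $f_\lambda(q)$ is not a zero divisor in $\Bbbk$, and $M^\lambda$
has the double centraliser property if and only if $f_\lambda(q)$ is a
unit}. In the latter case the double centraliser has an explicit cellular
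basis. In particular (Corollary \ref{cor:main}), the fundamental theorems
hold over every ring precisely for the hooks and two further families:
$(a,2,1^k)$ with $a$ odd, and $(a,3,1^k)$ with $a\equiv2\pmod 6$.

The proof rests on Theorem \ref{thm:field}, which treats an arbitrary
direct sum of Young permutation modules over a field. It shows that the
two fundamental theorems are equivalent to each other and to an embedding
property, and so replaces Donkin's condition by an exact one. For sums of
two-row modules we make this criterion numerical in Proposition
\ref{prop:two}.

Finally, we return to $\bV^{\otimes r}$ and find generators for its
annihilator (Theorem \ref{thm:gens}). If $n\ge2r+2$ then
$\lfloor(r+3)/2\rfloor$ products of disjoint antisymmetrisers on two or
three letters suffice. One of them is enough when $2$ is invertible.
Otherwise no smaller set of antisymmetrisers of Young subgroups will do.

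\section{Hecke algebras and permutation modules}\label{sec:prelim}\noindent
Throughout, $\Bbbk$ is a non-zero commutative ring and $q\in\Bbbk$ is a
unit. We regard $\Bbbk$ as an algebra over $\cZ=\Z[X,X^{-1}]$ by
$X\mapsto q$. The Hecke algebra $A=A_n$ of $W_n$ has the usual basis
$\{T_w\mid w\in W_n\}$. Its generators $T_k=T_{s_k}$, where
$s_k=(k,k+1)$, satisfy the braid relations and $(T_k-q)(T_k+1)=0$. Thus
$A=\Bbbk W_n$ if $q=1$. We put $A_0=\Bbbk$ and identify
$A_b\otimes A_{n-b}$ with a parabolic subalgebra of $A_n$.

Partitions and weak compositions are padded with zeros when convenient.
We write $\lambda'$ for the transpose of a partition and $\dom$ for the
dominance order. A set $\Omega$ of partitions of $n$ is an \emph{ideal}
if $\mu\dom\lambda\in\Omega$ implies $\mu\in\Omega$. For a weak
composition $\lambda$ of $n$, with Young subgroup $W_\lambda$, set
\[
 x_\lambda=\sum_{w\in W_\lambda}T_w,\qquad
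 y_\lambda=\sum_{w\in W_\lambda}(-q)^{-\ell(w)}T_w,\qquad
 M^\lambda=Ax_\lambda .
\]
For a set $\pi$ of partitions of $n$, set
$M^\pi=\bigoplus_{\lambda\in\pi}M^\lambda$. Repeating a summand would
change neither the annihilator nor the double centraliser.

The module $M^\lambda$ has the basis $T_dx_\lambda$, where $d$ runs over
the shortest coset representatives. We identify this basis with the set
of words $\bi=i_1\cdots i_n$ in which each letter $j$ occurs $\lambda_j$
times. Then
\begin{equation}\label{eq:action}
 T_k\bi=\begin{cases}
 q\,\bi&\text{if }i_k=i_{k+1},\\
 s_k\bi&\text{if }i_k<i_{k+1},\\
 q\,s_k\bi+(q-1)\bi&\text{if }i_k>i_{k+1}.
 \end{cases}
\end{equation}
Two facts can be read off from this formula. First, the vectors on which
every $T_k$ acts by $q$ are the multiples of the sum $z_\lambda$ of all
the words. As an element of $A$, this sum is $x_{(n)}$. Second, each
$T_k$ is self-adjoint for the non-degenerate symmetric form in which
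distinct words are orthogonal and
$\langle\bi,\bi\rangle=q^{\operatorname{inv}(\bi)}$, where
$\operatorname{inv}$ counts inversions. Hence the adjoint
$\varphi^\dagger$ of an $A$-homomorphism $\varphi:M^\mu\to M^\lambda$ is
again an $A$-homomorphism.

For a standard tableau $\sts$ of shape $\lambda$, let $d(\sts)$ be the
permutation taking the row-reading tableau to $\sts$. For standard
$\sts,\stt$ of shape $\lambda$, put
\[
 m_\sts=T_{d(\sts)}x_\lambda,\qquad
 x_{\sts\stt}=T_{d(\sts)}x_\lambda T_{d(\stt)^{-1}},\qquad
 y_{\sts\stt}=T_{d(\sts)}y_\lambda T_{d(\stt)^{-1}}.
\]
We quote the following from \cite{DJ1,DJ2,Mur}; see also
\cite[Chapters 3 and 4]{Mat}. Part (c) is contained in the semistandard
basis theorem \cite[Theorem 7.2]{Mur}.

\begin{thm}[Dipper--James, Murphy]\label{thm:known}\leavevmode
\begin{enumerate}
\item The $x_{\sts\stt}$ form a cellular basis of $A$ in the sense of
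\cite{GL}, and so do the $y_{\sts\stt}$. If $\Omega$ is an ideal, the
basis elements with shape in $\Omega$ span two-sided ideals
$A^x[\Omega]$ and $A^y[\Omega]$, called cell ideals.
\item Rearranging the entries of $\lambda$ does not change $M^\lambda$ up
to isomorphism. The maps $x_\mu\mapsto\sum_{w\in D}T_w$, for
$D\in W_\mu\backslash W_n/W_\lambda$, form a basis of
$\Hom_A(M^\mu,M^\lambda)$.
\item For $\mu\vdash n$, the module $M^\mu$ is spanned by the $m_\sts$ of
shape $\mu$ together with the images of the homomorphisms
$M^\nu\to M^\mu$, for partitions $\nu\rhd\mu$.
\item If $\Bbbk$ is a field, there are pairwise non-isomorphic
indecomposable modules $Y^\mu$, for $\mu\vdash n$, such that $M^\mu$ is
the direct sum of $Y^\mu$ and copies of modules $Y^\nu$ with
$\nu\rhd\mu$.
\end{enumerate}
\end{thm}

The functor $U\mapsto(y_{(b)}\otimes1)U$ from $A_n$-modules to
$A_{n-b}$-modules preserves injections and direct sums. We record its
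effect on $M^\lambda$.

\begin{lem}\label{lem:y}\leavevmode
\begin{enumerate}
\item We have $(y_{(b)}\otimes1)M^\lambda\cong\bigoplus_\kappa
M^{\lambda-\kappa}$, where $\kappa$ runs over the sequences of zeros and
ones with sum $b$ and $\kappa_i\le\lambda_i$ for all $i$.
\item For $\lambda,\nu\vdash n$, we have $y_\nu M^\lambda\ne0$ if and
only if $\nu\lessdom\lambda'$.
\end{enumerate}
\end{lem}

\begin{proof}
Cut each word after $b$ letters. By \eqref{eq:action}, the restriction of
$M^\lambda$ to $A_b\otimes A_{n-b}$ is
$\bigoplus_\kappa M^\kappa\otimes M^{\lambda-\kappa}$, summed over the
weak compositions $\kappa$ of $b$ with $\kappa_i\le\lambda_i$. Since
$y_{(b)}T_w=(-1)^{\ell(w)}y_{(b)}$, we have
$y_{(b)}M^\kappa=\Bbbk\,y_{(b)}x_\kappa$. This is free of rank one if
$W_\kappa$ is trivial, and zero otherwise, which proves (a). By
iteration, $y_\nu M^\lambda\ne0$ exactly when there is a matrix of zeros
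and ones with row sums $\nu$ and column sums $\lambda$. So (b) is the
Gale--Ryser theorem.
\end{proof}

\section{Reformulation of the problem}\noindent
Let $\pi$ be a non-empty set of partitions of $n$, and let $\Gamma$ be
the smallest ideal containing $\pi$. Put
\[
 I=A^y[\{\nu\vdash n\mid\nu'\notin\Gamma\}],\qquad
 J(\pi)=\sum_{\lambda\in\pi}Ax_\lambda A .
\]
Thus $I=A^y[\notlessdom\lambda']$ if $\pi=\{\lambda\}$. We have
$IM^\Gamma=0$ by Lemma \ref{lem:y}(b), and
$J(\pi)\subseteq J(\Gamma)=A^x[\Gamma]$. Both $A/I$ and $A^x[\Gamma]$ are
free of rank $N$, the number of pairs of standard tableaux having a
common shape in $\Gamma$.

Let $Q(\pi)$ be the finitely generated $\cZ$-module
$A^x[\Gamma]/J(\pi)$ obtained when the ground ring is $\cZ$. Over
$\Bbbk$ the corresponding quotient is $\Bbbk\otimes_\cZ Q(\pi)$. This
module measures the failure of the second fundamental theorem. The case
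$\pi=\Gamma$ of the next lemma goes back to \cite[Lemma 3]{Har}; for the
orthogonality used in the proof, compare \cite{Mur,Gri}.

\begin{lem}\label{lem:dual}
Let $\tau:A\to\Bbbk$ give the coefficient of the identity. The
annihilator of $M^\pi$ is the orthogonal complement of $J(\pi)$ for the
form $\tau(hh')$, and
\[
 (\ann_AM^\pi)/I\cong\Hom_\cZ(Q(\pi),\Bbbk).
\]
In particular, $\ann_AM^\Gamma=I$.
\end{lem}

\begin{proof}
The form is perfect, since $\tau(T_uT_w)=q^{\ell(u)}\delta_{u,w^{-1}}$.
So, for any weak composition $\lambda$, we have $hAx_\lambda=0$ if and
only if $\tau(hAx_\lambda A)=0$. This proves the first claim, and shows
that $\tau$ induces a pairing $A/I\times A^x[\Gamma]\to\Bbbk$ of free
modules of rank $N$. Over a field this pairing is perfect, because no
non-zero element of $A^x[\Gamma]$ is orthogonal to $A$. Its Gram
determinant over $\cZ$ therefore lies in no maximal ideal, and it is
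perfect over every $\Bbbk$. It identifies $(\ann_AM^\pi)/I$ with the
linear forms on $A^x[\Gamma]$ that vanish on $J(\pi)$.
\end{proof}

Write $D(M)=\End_{\End_A(M)}(M)$ for the double centraliser of a module
$M$, and $\Phi_\pi:A\to D(M^\pi)$ for the natural map. We say that
$M^\pi$ has the \emph{double centraliser property} if $\Phi_\pi$ is
surjective. Let $\varphi$ run over the basis of $\End_A(M^\pi)$ supplied
by Theorem \ref{thm:known}(b), and consider the complex
\begin{equation}\label{eq:complex}
 A/I\xrightarrow{\ \alpha\ }\End_\Bbbk(M^\pi)\xrightarrow{\ \beta\ }
 \textstyle\bigoplus_\varphi\End_\Bbbk(M^\pi),\qquad
 \beta(\theta)=(\theta\varphi-\varphi\theta)_\varphi,
\end{equation}
where $\alpha$ is given by the action. This complex of free modules is
obtained by base change from $\cZ$, and $\ker\beta=D(M^\pi)$. Thus
$\ann_AM^\pi=I$ means that $\alpha$ is injective, and the double
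centraliser property means that \eqref{eq:complex} is exact.

\section{The annihilator over a field}\label{sec:field}\noindent
In Sections \ref{sec:field}--\ref{sec:class} we assume that $\Bbbk$ is a
field. We need the following case of Donkin's theorem \cite{Don}, for
which we include a short proof.

\begin{lem}[Donkin]\label{lem:Donkin}
The map $\Phi_\Gamma$ is surjective.
\end{lem}

\begin{proof}
The image has dimension $N$ by Lemma \ref{lem:dual}, so it suffices to
show that $\dim D(M^\Gamma)\le N$. Any $\theta\in D(M^\Gamma)$ preserves
each summand $M^\mu$. Suppose that the $N$ scalars
$\langle\theta m_\sts,m_\stt\rangle$ vanish, where $\sts,\stt$ have a
common shape in $\Gamma$. We show by downward induction on $\mu\in\Gamma$
that $\theta M^\mu=0$. If $\varphi:M^\nu\to M^\mu$ is a homomorphism with
$\nu\rhd\mu$, then the inductive hypothesis gives
\[
 \theta\varphi v=\varphi\theta v=0,\qquad
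 \langle\theta u,\varphi v\rangle=\langle\theta\varphi^\dagger u,v\rangle=0
 \qquad(u\in M^\mu,\ v\in M^\nu).
\]
By Theorem \ref{thm:known}(c) we get
$\langle\theta M^\mu,M^\mu\rangle=0$, as required.
\end{proof}

We say that $M^\pi$ \emph{cogenerates} $M^\mu$ if $M^\mu$ embeds in a
direct sum of copies of $M^\pi$. Equivalently, the homomorphisms
$M^\mu\to M^\pi$ have zero common kernel. Embeddings between permutation
modules were used to compute annihilators in \cite[Lemma 6.4]{DN} and
\cite[Proposition 7.3]{BDM2}. We now show that, in this weaker form, they
are also necessary.

\begin{thm}\label{thm:field}
Let $\Bbbk$ be a field. The following are equivalent:
\begin{enumerate}
\item $\ann_AM^\pi=I$;
\item $J(\pi)=A^x[\Gamma]$;
\item $M^\pi$ cogenerates $M^\mu$ for every $\mu\in\Gamma$;
\item $M^\pi$ has the double centraliser property.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:dual} shows that (a) and (b) are equivalent. Put
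$U=M^\Gamma$ and $S=\End_A(U)$, and give $U$ the orthogonal sum of the
forms on its summands. Let $\xi_\mu\in S$ be the projection onto $M^\mu$
and let $\xi=\sum_{\lambda\in\pi}\xi_\lambda$. Condition (c) says that
the $S$-submodule
\[
 K=\{v\in U\mid\xi Sv=0\}
\]
is zero.

(a)$\Rightarrow$(c). Suppose that $K$ has a simple $S$-submodule $L$.
Make its dual $L^*$ a left $S$-module using the anti-involution
$\dagger$. The form on $U$ gives a surjective $S$-homomorphism
$U\to L^*$. Since $\xi_\mu^\dagger=\xi_\mu$, we have
$\dim\xi_\mu L^*=\dim\xi_\mu L$ for all $\mu\in\Gamma$.

The simple $S$-modules $L_\nu$ correspond to the isomorphism classes of
indecomposable summands $Y^\nu$ of $U$, and $\xi_\mu L_\nu\ne0$ exactly
when $Y^\nu$ is a summand of $M^\mu$. By Theorem \ref{thm:known}(d),
$\nu$ lies in $\Gamma$ and is the most dominant $\mu$ with
$\xi_\mu L_\nu\neq0$. It follows that $L^*\cong L$. Hence there is an
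$S$-endomorphism $\theta$ of $U$ with image $L$, and
$\theta\xi=\xi\theta=0$ because $L\subseteq K$. By Lemma
\ref{lem:Donkin}, $\theta$ is the action of some $h\in A$. This element
annihilates $M^\pi$ but not $U$, so (a) fails.

(c)$\Rightarrow$(d). This is a standard extension argument; compare
\cite[\S14]{AF}. The orthogonal complement of $S\xi U$ is $K=0$, so
$U=S\xi U$. Given $\theta\in D(M^\pi)$, define
\[
 \textstyle\tilde\theta\big(\sum_i\varphi_iv_i\big)=\sum_i\varphi_i\theta v_i
 \qquad(\varphi_i\in S,\ v_i\in\xi U=M^\pi).
\]
If $\sum_i\varphi_iv_i=0$ then, for every $\varphi\in S$, we have
$\xi\varphi\sum_i\varphi_i\theta v_i=\theta\xi\varphi\sum_i\varphi_iv_i=0$.
So $\sum_i\varphi_i\theta v_i\in K=0$, and $\tilde\theta$ is well
defined. It lies in $D(U)$ and extends $\theta$. Now apply Lemma
\ref{lem:Donkin}.

(d)$\Rightarrow$(a). We argue as in \cite[Lemma 3.5]{Don}. Over
$\mathbb{Q}(X)$ the Hecke algebra is split semisimple, and by Young's
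rule the constituents of $M^\pi$ are the Specht modules labelled by
$\Gamma$. So $\ker\beta$ has dimension $N$ over that field. The rank of a
matrix cannot increase under specialisation, whence
$\dim D(M^\pi)\ge N$ over $\Bbbk$. If $\alpha$ maps onto $D(M^\pi)$, it
is therefore injective.
\end{proof}

The next lemma allows us to work with a few rows at a time. We write
$\mu\cup\rho$ for the partition whose parts are those of $\mu$ and $\rho$
together.

\begin{lem}\label{lem:rows}
If $M^\pi$ cogenerates $M^\mu$, then
$x_{\mu\cup\rho}\in J(\{\lambda\cup\rho\mid\lambda\in\pi\})$ for every
partition $\rho$.
\end{lem}

\begin{proof}
We have $\ann M^\pi\subseteq\ann M^\mu$. Taking orthogonal complements
gives $x_\mu\in J(\pi)$. So $x_\mu\otimes x_\rho$ lies in the ideal
generated by the $x_\lambda\otimes x_\rho$, for $\lambda\in\pi$. Finally,
for a weak composition $\sigma$ the ideal
$Ax_\sigma A=(\ann M^\sigma)^\perp$ does not depend on the order of the
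entries of $\sigma$, by Theorem \ref{thm:known}(b).
\end{proof}

\section{Invariant vectors and column removal}\noindent
Let $E=\{e\ge2\mid\psi_e(q)=0\}$. If $E$ is not empty and $e_0=\min E$,
then $E=\{e_0\}$ in characteristic zero and
$E=\{e_0,e_0p,e_0p^2,\dots\}$ in characteristic $p$. In particular,
$E\cup\{1\}$ is totally ordered by divisibility. If $E$ is empty we put
$e_0=\infty$. For a weak composition $\lambda$, set
$\omega_e(\lambda)=\sum_i\lfloor\lambda_i/e\rfloor$. The Poincar\'e
polynomial of $W_\lambda$ is
\[
 P_\lambda=\sum_{w\in W_\lambda}X^{\ell(w)}
 =\prod_i\prod_{j=1}^{\lambda_i}\frac{X^j-1}{X-1}
 =\prod_{e\ge2}\psi_e^{\,\omega_e(\lambda)} .
\]

\begin{defn}
For weak compositions $\lambda,\mu$ of $n$, write $\lambda\preceq\mu$ if
$\omega_e(\lambda)\le\omega_e(\mu)$ for all $e\in E$.
\end{defn}

The following is a Hecke algebra form of the description of submodules of
symmetric powers by carry patterns \cite{Doty,Tha}. We prove it directly.

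\begin{lem}\label{lem:inv}
There is a homomorphism $\varphi:M^\mu\to M^\lambda$ with
$\varphi(z_\mu)\ne0$ if and only if $\lambda\preceq\mu$.
\end{lem}

\begin{proof}
First let $\varphi$ be a homomorphism over $\cZ$. Write
$\varphi(x_\mu)=hx_\lambda$ and $\varphi(z_\mu)=cz_\lambda$, with
$c\in\cZ$. Let $\chi$ be the character $T_w\mapsto X^{\ell(w)}$, so that
$x_{(n)}h=\chi(h)x_{(n)}$. Applying $\varphi$ to
$x_{(n)}x_\mu=P_\mu z_\mu$ gives
\begin{equation}\label{eq:index}
 P_\mu\,c=\chi(h)P_\lambda .
\end{equation}
If $\omega_e(\lambda)>\omega_e(\mu)$ for some $e\in E$, then $\psi_e$
divides $c$ and so $c(q)=0$. By Theorem \ref{thm:known}(b), homomorphisms
defined over $\cZ$ span those over $\Bbbk$. This proves necessity.

Now assume that $\lambda\preceq\mu$. Split each $\lambda_i$ into parts
from $E\cup\{1\}$, always taking the largest part that fits. This gives a
composition $\rho$ with $W_\rho\le W_\lambda$. For $e\in E$, the parts of
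size at least $e$ are multiples of $e$, and the smaller parts coming from
any one $\lambda_i$ have sum less than $e$. So
$\omega_e(\rho)=\omega_e(\lambda)$ for all $e\in E\cup\{1\}$.

Distribute the parts of $\rho$, in decreasing order, among rows of
capacities $\mu_1,\mu_2,\dots$. When a part of size $e$ is to be placed,
the occupied length of row $i$ is a multiple $k_ie$ of $e$, and
$\sum_ik_i<\omega_e(\rho)\le\omega_e(\mu)$. Thus
$k_i<\lfloor\mu_i/e\rfloor$ for some $i$, and the part fits in that row.
At the end all rows are full. Hence $W_\sigma\le W_\mu$ for some
rearrangement $\sigma$ of $\rho$. Consider the composite
\[
 M^\mu\subseteq M^\sigma\cong M^\rho\longrightarrow M^\lambda,
\]
where the last map sends $x_\rho$ to $x_\lambda$. The vector
$z_\mu=z_\sigma$ goes to a non-zero multiple of $z_\rho$. By
\eqref{eq:index}, $z_\rho$ goes to $(P_\lambda/P_\rho)(q)\,z_\lambda$.
This is non-zero, since $P_\lambda/P_\rho$ is a product of polynomials
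$\psi_e$ with $e\ge2$ and $e\notin E$.
\end{proof}

Write $\lambda^{(c)}$ for the partition obtained by deleting the first
$c$ columns of $\lambda$. The next result is in the spirit of James's
column removal theorem \cite{Jam}.

\begin{lem}\label{lem:col}
Suppose that $M^\lambda$ cogenerates $M^\mu$ for all partitions
$\mu\dom\lambda$. Then $\lambda^{(c)}\preceq\nu$ for all $c\ge0$ and all
partitions $\nu\dom\lambda^{(c)}$.
\end{lem}

\begin{proof}
For $c=0$ this follows from Lemma \ref{lem:inv}. So it suffices to show
that $\lambda^{(1)}$ inherits the hypothesis. Let $\lambda$ have $m$ rows
and let $\nu\dom\lambda^{(1)}$. Then $\nu$ has at most $m$ rows, and
$\mu=\nu+(1^m)$ dominates $\lambda$. Embed $M^\mu$ in a sum of copies of
$M^\lambda$ and apply $y_{(m)}\otimes1$. By Lemma \ref{lem:y}(a), this
embeds $M^\nu$ in a sum of copies of $M^{\lambda^{(1)}}$.
\end{proof}

\section{Partitions with two rows}\noindent
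For two rows, the obstructions of the previous section are the only ones.

\begin{prop}\label{prop:two}
Suppose that $\mu$ and the members of $\pi$ are partitions of $n$ with at
most two rows. Then $M^\pi$ cogenerates $M^\mu$ if and only if, for each
$c=0,\dots,\mu_2$, there is some $\lambda\in\pi$ with $\lambda_2\ge c$
and $\lambda^{(c)}\preceq\mu^{(c)}$.
\end{prop}

\begin{proof}
We use induction on $\mu_2$, allowing $\pi$ to be empty. If $\mu_2=0$
then $M^\mu=\Bbbk z_\mu$, and Lemma \ref{lem:inv} applies. Let
$\mu_2\ge1$ and put $y=y_{(2)}\otimes1=1-q^{-1}T_1$. By Lemma
\ref{lem:y}(a), $yM^\lambda$ is isomorphic to $M^{\lambda^{(1)}}$ if
$\lambda_2\ge1$, and is zero if $\lambda_2=0$. In view of Lemma
\ref{lem:inv} and the inductive hypothesis, we must show that $M^\pi$
cogenerates $M^\mu$ if and only if both of the following hold:
\begin{itemize}
\item[(i)] some homomorphism $M^\mu\to M^\pi$ is non-zero on $z_\mu$;
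\item[(ii)] $yM^\pi$ cogenerates $yM^\mu$ as an $A_{n-2}$-module.
\end{itemize}
These conditions are clearly necessary.

For the converse, recall that the braid relations make all the $T_k$
conjugate in $A$. Hence an $A$-submodule of any $M^\nu$ which is
annihilated by $y$ is contained in $\Bbbk z_\nu$. For $\lambda\in\pi$
with $\lambda_2\ge1$, consider the restriction map
\[
 \Hom_{A_n}(M^\mu,M^\lambda)\longrightarrow
 \Hom_{A_{n-2}}(yM^\mu,yM^\lambda).
\]
Counting double cosets shows that the two spaces have dimensions
$1+\min(\lambda_2,\mu_2)$ and $\min(\lambda_2,\mu_2)$. A homomorphism in
the kernel has image annihilated by $y$, and so has image in
$\Bbbk z_\lambda$. As $M^\mu$ is cyclic, the kernel has dimension at most
one. The restriction map is therefore surjective.

Let $K\subseteq M^\mu$ be the common kernel of the homomorphisms
$M^\mu\to M^\pi$. By the surjectivity just proved, every
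$A_{n-2}$-homomorphism $yM^\mu\to yM^\pi$ vanishes on $yK$. So (ii) gives
$yK=0$, whence $K\subseteq\Bbbk z_\mu$. Now (i) gives $K=0$.
\end{proof}

\begin{cor}\label{cor:two}
Let $(a,b)$ be a partition of $n$, with $b\ge0$.
\begin{enumerate}
\item Suppose that $b\ge1$ and that every $e\in E$ with $e\le b$ divides
$a-b+1$. Then $M^{(a,b)}$ cogenerates $M^{(a+1,b-1)}$.
\item Suppose that $a\ge2b+2$. Then $\bigoplus_{b<j\le n/2}M^{(n-j,j)}$
cogenerates $M^{(a,b)}$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Let $0\le c\le b-1$ and $e\in E$. Passing from $(a-c,b-c)$ to
$(a-c+1,b-c-1)$ lowers $\omega_e$ only if $e$ divides $b-c$ but not
$a-c+1$. The hypothesis excludes this, so Proposition \ref{prop:two}
applies.

(b) Let $0\le c\le b$ and put $\bar a=a-c$, $\bar b=b-c$, so that
$\bar a\ge2\bar b+2$. Let $g$ be the largest member of $E\cup\{1\}$
dividing $\bar b+1$. Both entries of $(\bar a-g,\bar b+g)$ exceed
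$\bar b$. So, by Proposition \ref{prop:two}, it suffices to check that
$(\bar a-g,\bar b+g)\preceq(\bar a,\bar b)$. Let $e\in E$. If $e\le g$
then $e\mid g$, and the two values of $\omega_e$ agree. If $e>g$ then
$g\mid e$ and $e\nmid\bar b+1$. The only multiple of $g$ among
$\bar b+1,\dots,\bar b+g$ is $\bar b+1$, so none of these numbers is a
multiple of $e$. Thus
$\lfloor(\bar b+g)/e\rfloor=\lfloor\bar b/e\rfloor$, and the inequality
follows.
\end{proof}

\section{The classification over a field}\label{sec:class}\noindent
We now take $\pi=\{\lambda\}$, with no restriction on the number of rows.

\begin{defn}
Let $e\ge2$. A partition $\lambda$ is \emph{$e$-admissible} if either
$\lambda_2<e$, or else
\[
 e\in\{2,\lambda_2\},\qquad\lambda_3<e\qquad\text{and}\qquad
 e\mid\lambda_1-\lambda_2+1.
\]
Let $f_\lambda\in\Z[X]$ be the product of the $\psi_e$ over those
$e\ge2$ for which $\lambda$ is not $e$-admissible.
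\end{defn}

This is the polynomial of the introduction. Over a field,
$f_\lambda(q)\ne0$ if and only if $\lambda$ is $e$-admissible for all
$e\in E$. We first dispose of the case in which only short rows have to
lose boxes.

\begin{lem}\label{lem:short}
Let $\lambda\lessdom\mu$ be partitions of $n$ such that $\lambda_j<e_0$
whenever $\lambda_j>\mu_j$. Then $x_\mu\in Ax_\lambda A$.
\end{lem}

\begin{proof}
We may assume that $\lambda\ne\mu$. Let $i$ be least with
$\lambda_i\ne\mu_i$, so that $\lambda_i<\mu_i$. Let $j>i$ be least with
$\lambda_1+\dots+\lambda_j=\mu_1+\dots+\mu_j$. Then
$\lambda_j>\mu_j\ge\mu_{j+1}\ge\lambda_{j+1}$. Moving one box from row
$j$ to row $i$ therefore gives a partition $\nu$ with
$\lambda\lhd\nu\lessdom\mu$. Since $\lambda_j<e_0$, Corollary
\ref{cor:two}(a) applies to $(\lambda_i,\lambda_j)$, and Lemma
\ref{lem:rows} gives $x_\nu\in Ax_\lambda A$. The pair $\nu,\mu$ again
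satisfies the hypothesis, because $\nu_i\le\mu_i$. The result follows by
downward induction on $\lambda$.
\end{proof}

\begin{prop}\label{prop:class}
Let $\Bbbk$ be a field. The conditions of Theorem \ref{thm:field} hold
for $\pi=\{\lambda\}$ if and only if $f_\lambda(q)\ne0$.
\end{prop}

\begin{proof}
Suppose that the conditions hold, and let $e\in E$ with
$e\le\lambda_2$. We show that $\lambda$ is $e$-admissible. Moving boxes
from a row of $\lambda^{(c)}$ to a higher row, and then sorting the rows,
gives a partition dominating $\lambda^{(c)}$. By Lemma \ref{lem:col},
such a move cannot lower $\omega_e$.

Let $i<j$ with $\lambda_j\ge e$, and take $c=\lambda_j-e$. Rows $i$ and
$j$ of $\lambda^{(c)}$ have lengths $\lambda_i-\lambda_j+e$ and $e$.
Moving one box from row $j$ to row $i$ lowers the contribution of row $j$
to $\omega_e$, so it must raise that of row $i$. Thus
\[
 e\mid\lambda_i-\lambda_j+1 .
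\]
In particular, $e\mid\lambda_1-\lambda_2+1$. If $\lambda_3\ge e$, then
$e$ would divide
\[
 (\lambda_1-\lambda_2+1)+(\lambda_2-\lambda_3+1)-(\lambda_1-\lambda_3+1)=1.
\]
So $\lambda_3<e$. Finally, suppose that $2<e<\lambda_2$ and take
$c=\lambda_2-e-1$. The second row of $\lambda^{(c)}$ has length $e+1$,
and the first has length divisible by $e$. Moving two boxes from the
second row to the first lowers $\omega_e$, a contradiction. Hence
$e\in\{2,\lambda_2\}$, and $\lambda$ is $e$-admissible.

Conversely, suppose that $\lambda$ is $e$-admissible for all $e\in E$,
and let $\mu\dom\lambda$. We prove that $x_\mu\in Ax_\lambda A$ by
induction on $\lambda_2$; this gives Theorem \ref{thm:field}(b). We have
$\lambda_1\le\mu_1$ and $\lambda_3<e_0$. So Lemma \ref{lem:short} applies
unless $\lambda_2\ge e_0$ and $\lambda_2>\mu_2$. In that case
$\lambda_2>\lambda_3$ and $\lambda_1<\mu_1$, so
\[
 \nu=(\lambda_1+1,\lambda_2-1,\lambda_3,\dots)
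\]
is a partition with $\nu\lessdom\mu$. Every $e\in E$ with
$e\le\lambda_2$ divides $\lambda_1-\lambda_2+1$. Corollary
\ref{cor:two}(a) and Lemma \ref{lem:rows} therefore give
$x_\nu\in Ax_\lambda A$. Moreover, $\nu$ is $e$-admissible for each
$e\in E$. Indeed, if $e\ge3$ then $\nu_2<\lambda_2\le e$, while if $e=2$
then $\nu_3<2$ and $\nu_1-\nu_2$ is odd. By induction,
$x_\mu\in Ax_\nu A\subseteq Ax_\lambda A$.
\end{proof}

\section{The classification in general}\noindent
From now on $\Bbbk$ is again an arbitrary non-zero commutative ring. In
this section, unadorned tensor products and $\Tor$ groups are taken over
$\cZ$. The double centraliser property need not pass to quotient rings
for formal reasons, so we require one lemma from commutative algebra. Its
proof uses reduction to the diagonal, as in Auslander's work on the
rigidity of $\Tor$ \cite{Aus}.

\begin{lem}\label{lem:rigid}
Let $F_2\xrightarrow{\alpha}F_1\xrightarrow{\beta}F_0$ be a complex of
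finitely generated free $\cZ$-modules, with homology
$C=\ker\beta/\im\alpha$. If the complex becomes exact on tensoring with
$\Bbbk$, then $\Bbbk\otimes C=0$.
\end{lem}

\begin{proof}
Suppose that $\Bbbk\otimes C\ne0$. After localising, we may assume that
$\Bbbk$ is local. Put $Z=\ker\beta$ and $B=\im\beta$. Since $\cZ$ is a
regular domain of dimension two, $Z$ and the double dual $B^{**}$ are
projective, and $L=B^{**}/B$ has finite length. The maximal ideals of
$\cZ$ have finite index, so $\mathfrak a=\ann_\cZ L$ does too.

By exactness over $\Bbbk$, the images of $\Bbbk\otimes F_2$ and
$\Bbbk\otimes Z$ in $\Bbbk\otimes F_1$ both equal
$\ker(1\otimes\beta)$. This has two consequences.

First, $\Bbbk\otimes B\to\Bbbk\otimes F_0$ is injective. This map factors
through $\Bbbk\otimes B^{**}$, and so $\Tor_1(\Bbbk,L)=0$.

Second, the kernel $G$ of $\Bbbk\otimes Z\to\Bbbk\otimes F_1$ maps onto
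$\Bbbk\otimes C$. By Nakayama's lemma, $G$ contains a member of a basis
of the free module $\Bbbk\otimes Z$. But
$G\cong\Tor_1(\Bbbk,B)\cong\Tor_2(\Bbbk,L)$ is annihilated by
$\mathfrak a$. Hence $\mathfrak a\Bbbk=0$. The preimage in $\cZ$ of the
maximal ideal of $\Bbbk$ thus lies in the support of $L$, and so
$\Bbbk\otimes L\neq0$.

Now let $u=X\otimes1-1\otimes X$, and tensor the standard exact sequence
\[
 0\to\cZ\otimes_\Z L\xrightarrow{\ u\ }\cZ\otimes_\Z L\to L\to0
\]
with $\Bbbk$. We find that $u$ acts injectively on $\Bbbk\otimes_\Z L$,
with non-zero cokernel $\Bbbk\otimes L$. However, $u$ acts through the
finite ring $(\cZ/\mathfrak a)\otimes_\Z(\cZ/\mathfrak a)$, so some
positive power of $u$ acts as an idempotent. An injective idempotent map
is the identity. So $u$ acts surjectively, a contradiction.
\end{proof}

We can now prove the main result. We count $0$ as a zero divisor.

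\begin{thm}\label{thm:main}
Let $\Bbbk$ be a non-zero commutative ring, $q\in\Bbbk$ a unit, and
$\lambda$ a partition of $n$.
\begin{enumerate}
\item We have $\ann_AM^\lambda=A^y[\notlessdom\lambda']$ if and only if
$f_\lambda(q)$ is not a zero divisor in $\Bbbk$. Otherwise the
annihilator is not a cell ideal $A^y[\Omega]$ for any $\Omega$.
\item We have $Ax_\lambda A=A^x[\dom\lambda]$ if and only if
$f_\lambda(q)$ is a unit in $\Bbbk$.
\item The module $M^\lambda$ has the double centraliser property if and
only if $f_\lambda(q)$ is a unit in $\Bbbk$. In that case the images of
the $y_{\sts\stt}$ of shape $\nu\lessdom\lambda'$ form a cellular basis
of $D(M^\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\pi=\{\lambda\}$ and $Q=Q(\pi)$. Apply Proposition \ref{prop:class}
to the residue fields of all primes of $\cZ$. It shows that the support
of $Q$ is the set of primes containing $f_\lambda$.

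(a) The associated primes of $\Hom_\cZ(Q,\Bbbk)$ are the associated
primes of the $\cZ$-module $\Bbbk$ that lie in the support of $Q$
\cite[Chapter IV, \S1]{Bou}. So $\Hom_\cZ(Q,\Bbbk)\ne0$ exactly when
$f_\lambda$ lies in an associated prime of $\Bbbk$, that is, when
$f_\lambda(q)$ is a zero divisor. The first claim now follows from Lemma
\ref{lem:dual}. If $\ann_AM^\lambda=A^y[\Omega]$, then $\nu\in\Omega$ if
and only if $y_\nu M^\lambda=0$. So the second claim follows from Lemma
\ref{lem:y}(b).

(b) The quotient $A^x[\dom\lambda]/Ax_\lambda A=\Bbbk\otimes Q$ is
finitely generated. It vanishes if and only if it vanishes modulo every
maximal ideal of $\Bbbk$, that is, if and only if no maximal ideal
contains $f_\lambda(q)$.

(c) Suppose that $f_\lambda(q)$ is a unit. To show that
\eqref{eq:complex} is exact we may assume that $\Bbbk$ is local. Over the
residue field, $\alpha$ is injective and the complex is exact, by
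Proposition \ref{prop:class}. A map of finitely generated free modules
over a local ring which is injective over the residue field is split
injective, with free cokernel. Apply this first to $\alpha$, and then to
the map induced by $\beta$ on the cokernel of $\alpha$. We conclude that
$\alpha$ is an isomorphism onto $D(M^\lambda)$. The cellular basis is
that of the quotient $A/A^y[\notlessdom\lambda']$.

Conversely, suppose that \eqref{eq:complex} is exact over $\Bbbk$. Let
$C$ be its homology over $\cZ$, so that $\Bbbk\otimes C=0$ by Lemma
\ref{lem:rigid}. Let $\psi_e$ be a factor of $f_\lambda$, and let $R$ be
the discrete valuation ring obtained by localising $\cZ$ at $(\psi_e)$.
Over $R$ the map $\alpha$ is injective by (a), and $\ker\beta$ is a
direct summand. If $R\otimes C$ were zero, $\alpha$ would be split
injective over $R$, and hence injective over its residue field. This
contradicts (a). So the support of $C$ contains $(\psi_e)$ for every
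factor $\psi_e$, and therefore every prime containing $f_\lambda$. Since
$\Bbbk\otimes C=0$, no maximal ideal of $\Bbbk$ contains $f_\lambda(q)$.
\end{proof}

For symmetric groups the answer is a short list.

\begin{cor}\label{cor:main}
Let $q=1$. Call a prime $p$ \emph{good} for $\lambda$ if one of the
following holds:
\begin{itemize}
\item[(i)] $\lambda_2<p$;
\item[(ii)] $\lambda_2=p>\lambda_3$ and $p\mid\lambda_1+1$;
\item[(iii)] $p=2$, and $\lambda=(a,3,1^k)$ with $a$ even or
$\lambda=(a,4,1^k)$ with $a\equiv3\pmod4$, for some $k\ge0$.
\end{itemize}
Then $\ann_{\Bbbk W_n}M^\lambda=A^y[\notlessdom\lambda']$ if and only if
every prime that is a zero divisor in $\Bbbk$ is good. The double
centraliser property holds if and only if every prime that is not a unit
in $\Bbbk$ is good.

Either property holds over all commutative rings if and only if $\lambda$
is a hook, or $(a,2,1^k)$ with $a$ odd, or $(a,3,1^k)$ with
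$a\equiv2\pmod6$. For these partitions both properties hold for every $q$
as well.
\end{cor}

\begin{proof}
For $e\ge2$, the integer $\psi_e(1)$ is $p$ if $e$ is a power of a prime
$p$, and is $1$ otherwise. So $p\nmid f_\lambda(1)$ if and only if
$\lambda$ is $p^i$-admissible for all $i\ge1$. For odd $p$,
$p$-admissibility is (i) or (ii), and it implies the other conditions.
For $p=2$, $4$-admissibility forces $\lambda_2\le4$, so only $e=2,4$
matter, and they give (i)--(iii). The first two claims now follow from
Theorem \ref{thm:main}. The partitions for which both $2$ and $3$ are
good are those in the last list, and each of them has $f_\lambda=1$.
\end{proof}

\begin{example}
(i) For $\lambda=(n-r,1^r)$ we have $f_\lambda=1$, and we recover the
description of the annihilator in \cite[Theorem 7.4]{BDM2}.

(ii) For $\lambda=(2,2)$ we have $f_\lambda=1+X$. The annihilator is a
cell ideal exactly when $1+q$ is not a zero divisor.

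(iii) Let $W_n$ act on the $k$-subsets of $\{1,\dots,n\}$, where
$k\le n/2$. The integer matrices commuting with the adjacency matrices of
the Johnson scheme are all integer combinations of the permutation
matrices coming from $W_n$ if and only if $k\le1$, or $k=2$ and $n$ is
odd, or $k=3$ and $n\equiv5\pmod6$.
\end{example}

\section{Generators for the annihilator of $\bV^{\otimes r}$}\noindent
Let $q=1$ and $r\ge1$, and assume that $m=n-r-1$ is positive. Let
$\Gamma$ be the ideal of partitions of $n$ with at most $m$ rows. Its
least element is the partition $\gamma$ with $m$ parts differing by at
most one. By \cite[Theorem 7.4]{BDM2}, the annihilator of
$\bV^{\otimes r}$ in $A=\Bbbk W_n$ is $A^y[\Gamma]$. So it is generated
by the antisymmetrisers $y_\nu$ with $\nu\in\Gamma$. Far fewer are
needed.

\begin{thm}\label{thm:gens}
Let $\Bbbk$ be a non-zero commutative ring, and consider the two-sided
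ideal $\ann_{\Bbbk W_n}\bV^{\otimes r}$.
\begin{enumerate}
\item It is generated by the $y_\nu$ such that $\nu$ has exactly $m$ rows
and $\nu_1\le2\nu_m+1$.
\item It is generated by a single $y_\nu$, with $\nu\vdash n$, if and
only if $\nu=\gamma$ and $f_\gamma(1)$ is a unit in $\Bbbk$.
\item If $n\ge2r+2$, it is generated by the $\lfloor(r+3)/2\rfloor$
elements
\[
 y_{(3^a,\,2^b,\,1^{m-a-b})}\qquad(a,b\ge0,\ 2a+b=r+1).
\]
If $2$ is a unit in $\Bbbk$, the element with $a=0$ suffices. If not,
every generating set consisting of elements $y_\nu$ has at least
$\lfloor(r+3)/2\rfloor$ members.
\end{enumerate}
\end{thm}

\begin{proof}
The automorphism $w\mapsto(-1)^{\ell(w)}w$ interchanges $x_\nu$ and
$y_\nu$. So the $y_\nu$ with $\nu\in\pi$ generate the annihilator if and
only if $J(\pi)=A^x[\Gamma]$. This equality forces
$\gamma\in\pi\subseteq\Gamma$, by Theorem \ref{thm:known}(a). For such
$\pi$, it holds over $\Bbbk$ if and only if it holds modulo every maximal
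ideal.

(a) We may assume that $\Bbbk$ is a field. Let $\nu\in\Gamma$ with
$\nu_1\ge2\nu_m+2$. Since $n>m$, this includes every $\nu$ with
$\nu_m=0$. Apply Corollary \ref{cor:two}(b) and Lemma \ref{lem:rows} to
the rows $(\nu_1,\nu_m)$. We find that $x_\nu$ lies in the ideal
generated by elements $x_\rho$ with $\rho\in\Gamma$ and
$\sum_i\rho_i^2<\sum_i\nu_i^2$. Induction on this sum completes the
proof.

(b) This follows from the first paragraph and Theorem \ref{thm:main}(b).

(c) Here $n\le2m$. So a partition in (a) either equals $(2^m)$, or has
$\nu_m=1$ and $\nu_1\le3$. This gives the stated generators. The one with
$a=0$ is $y_\gamma$, and $f_\gamma(1)=2$. So (b) applies when $2$ is a
unit.

If $2$ is not a unit, we may pass to a residue field of characteristic
$2$, so that $2\in E$. Suppose that $J(\pi)=A^x[\Gamma]$. Fix $a,b$ as in
the statement, and put $\mu=(3^a,2^b,1^{m-a-b})$ and
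$\rho=(3^a,1^{m-a})$. By Theorem \ref{thm:field}, $M^\pi$ cogenerates
$M^\mu$. Apply $y_{(b)}\otimes1$. By Lemma \ref{lem:y}(a), $M^\rho$
embeds in a direct sum of modules $M^{\lambda-\kappa}$, where
$\lambda\in\pi$ and $\kappa$ is a sequence of zeros and ones with sum
$b$. By Lemma \ref{lem:inv}, one of them satisfies
$\omega_2(\lambda-\kappa)\le\omega_2(\rho)=a$.

The entries of $\lambda-\kappa$ have sum $m+2a$, so at least $m$ of them
are odd. As $\lambda$ has at most $m$ rows, $\lambda_i-\kappa_i$ is odd
for every $i\le m$. Thus $\lambda$ has $m$ rows, of which exactly $b$
have even length. Different values of $b$ therefore require different
members of $\pi$.
\end{proof}

\begin{rmk}
Two questions are not settled here. When $f_\lambda(q)=0$ in a field,
Lemma \ref{lem:dual} describes the excess of the annihilator over the
cell ideal, but we have no closed formula for its dimension. For a direct
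sum of several modules $M^\lambda$, Theorem \ref{thm:field} is an exact
criterion, but we have reduced it to arithmetic only when all the
partitions have at most two rows.
\end{rmk}

\end{document}
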